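\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\BW}{\mathbb W}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\A}{\mathcal A}
\newcommand{\WF}{\mathscr O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Rational wavefront sets without branching laws]{Rational wavefront sets for finite classical groups without branching laws}
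\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Wang proved that the maximal orbits in the rational wavefront set of an irreducible representation of a finite symplectic or orthogonal group lie in one stable orbit, and that the wavefront set is their rational closure. We give a shorter proof, which does not use the finite Gan--Gross--Prasad branching law. Quadratic unipotent representations are treated by theta correspondence. The general case follows from a product formula: on the generating function of iterated descents, Lusztig induction is multiplication by Schur polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field with $q$ elements and odd characteristic $p$. By a \emph{space} we mean a nondegenerate orthogonal or symplectic space $V$ over $\F$. We write $G=G(V)$ for its finite isometry group and $\g=\g(V)$ for the Lie algebra. Put $n_G=\lfloor\dim V/2\rfloor$, and let $h_G$ be the Coxeter number. An \emph{orbit} is a nilpotent $G$-orbit in $\g$, and is named by any of its elements.

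For $x\in\g$ and $n\geq0$, let $\beta_n(x)$ be the form $(v,x^nw)$ on $V/\ker x^n$. The \emph{rational order} on orbits is
\[
X\leq Y\quad\Longleftrightarrow\quad \beta_n(X)\text{ embeds isometrically in }\beta_n(Y)\text{ for all }n .
\]
The \emph{rational wavefront set} $\WF(\pi)$ of a representation $\pi$ consists of the orbits whose generalized Gelfand--Graev representation shares a constituent with $\pi$.

\subsection{Rational wavefront sets}

Generalized Gelfand--Graev representations are due to Kawanaka \cite{Ka}. For irreducible $\pi$, there is a largest Jordan type in $\WF(\pi)$, by work of Lusztig, Geck--Malle, Achar--Aubert and Taylor \cite{L92,GM,AA,Ta}. Wang \cite[Theorem 1.1]{W} refined this to rational orbits when $p>3(h_G-1)$, and Li--Wang \cite{LW} deduced the case of special orthogonal groups. Wang's proof follows the descent method of \cite{GRS}. It computes descents by the explicit branching law of \cite{W1,W2} and compares the resulting sequences of symbols. That computation also gives formulas for the maximal orbits, which we do not reprove.

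\subsection{Main result}

\begin{thm}\label{main}
Let $\pi\in\Irr(G)$.
\begin{enumerate}
\item[(i)] All maximal elements of $\WF(\pi)$ have the same Jordan type.
\item[(ii)] Suppose that $p>3(h_G-1)$, or that $q\geq2n_G+5$. Then every orbit below a maximal element of $\WF(\pi)$ belongs to $\WF(\pi)$.
\end{enumerate}
\end{thm}

In the notation of \cite{W}, these are the equalities $\WF(\pi)^{\max}=\WF(\pi)^{\max,\rm st}$ and $\WF(\pi)=\overline{\WF(\pi)^{\max}}$.

\subsection{Ideas of the proof}

Theta lifting adds a column to an orbit. This reduces the theorem to odd orthogonal groups, and proves (i) for quadratic unipotent representations by induction on the dimension.

For an orthogonal group we collect the dimensions of all iterated descents of $\pi$ in one function $F_\pi$. We never determine the constituents of a descent. After Fourier transform, a descent borders a polynomial matrix by one row and one column. A short count then shows that Lusztig induction multiplies $F_\pi$ by Schur polynomials. Part (i) follows because a Schur polynomial has a single highest weight. For (ii), we induce $\pi$ to a larger group and use the fact that descents have nonnegative dimension.

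Three ideas are taken from \cite{W}: encoding an orbit by a descent sequence, the identity in Lemma~\ref{pair} (proved there for symplectic groups by another method), and the use of an unused eigenvalue to lower a sequence. Lemma~\ref{GZ} is a finite version of a theorem of Gomez--Zhu \cite{GZ}, and the use of rank in Corollary~\ref{lift} follows Gurevich--Howe \cite{GHo}. The bordering is the usual surgery on linking forms. Proposition~\ref{comm} is modelled on Jing's Hall--Littlewood vertex operators \cite{Ji}.

\subsection{Remarks on the characteristic}

Besides standard Deligne--Lusztig theory, we quote two results: Pan's description of the theta correspondence (Theorem~\ref{Pan}), and the compatibility of Fourier transform with Lusztig restriction (Theorem~\ref{Let}). Both are used in forms valid for every odd $q$. The size of $q$ matters only in Section~\ref{sec:ii}, where it provides unused eigenvalues.

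\subsection{Organization of this paper}

Section~\ref{sec:orb} fixes notation, and Section~\ref{sec:theta} contains the arguments by theta correspondence. Descents are studied in Section~\ref{sec:desc}, and the product formula is proved in Section~\ref{sec:ind}. Section~\ref{sec:main} completes the proof.

\section{Wavefront sets and nilpotent orbits}\label{sec:orb}

\subsection{Gradings and the rational order}

We call the Jordan blocks of an orbit its \emph{rows}. A form embeds in another of the same type exactly when it has smaller dimension or the two are isometric. When $\beta_n(X)$ is symmetric, it is Witt equivalent to the sum of the symmetric multiplicity spaces of the rows longer than $n$, up to a sign depending only on $n$. (Multiplicity forms are read in the middle of a row.) Hence the $\beta_n(X)$ determine $X$, and our order is that of \cite[Section 3.2]{W}.

A nilpotent $X$ has a grading $V=\bigoplus V_i$ with $V_i\perp V_j$ for $i+j\neq0$, with $XV_i\subset V_{i-2}$, and with $X^i\colon V_i\cong V_{-i}$ for $i\geq0$. It is unique up to conjugation by the centralizer of $X$. Fix a nontrivial character $\psi$ of $\F$, and put
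\[
\Cay(y)=\frac{1+y/2}{1-y/2},\qquad U_X=\Cay(\g_{\geq2}),\qquad \psi_X(\Cay y)=\psi(\tr Xy).
\]
By the Stone--von Neumann theorem, $\Cay(\g_{\geq1})$ has only one irreducible representation lying over $\psi_X$. So $\Ind_{U_X}^G\psi_X$ is a multiple of the generalized Gelfand--Graev representation, and $X\in\WF(\pi)$ if and only if the eigenspace $\pi^{U_X,\psi_X}$ is nonzero. Other normalizations multiply all orbits by a fixed scalar, which preserves the order.

\begin{lem}\label{slice}
If $x\in X+\g_{\geq-1}$, then $\beta_n(X)$ embeds in $\beta_n(x)$ for all $n$.
\end{lem}

\begin{proof}
On $V_i\times V_j$ the form $(v,x^nw)$ vanishes if $i+j>2n$, and equals $(v,X^nw)$ if $i+j=2n$. So the two forms have the same determinant on a graded complement of $\ker X^n$.
\end{proof}

\subsection{Fourier transform}

Let $V$ be orthogonal. The symbol $\asymp$ means equality up to a positive constant. For a function $\phi$ on $\g$, put
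\[
\hat\phi(y)=|\g|^{-1/2}\sum_{x}\phi(x)\psi(-\tr xy),\qquad \Av\phi(x)=\sum_{g\in G}\phi(gxg^{-1}).
\]
Let $\A(V)$ be the space of $G$-invariant $\phi$ for which $\hat\phi$ has nilpotent support. For $\phi\in\A(V)$ and a class function $\chi$ on $G$ or on $\SO(V)$, put
\[
[\chi,\phi]=|\SO(V)|^{-1}\sum_{y\text{ nilpotent}}\chi(\Cay y)\,\hat\phi(y).
\]
As in \cite{L92}, the function $\Phi_X=\Av(1_{X+\g_{\geq-1}})$ lies in $\A(V)$, and $[\pi,\Phi_X]\asymp\dim\pi^{U_X,\psi_X}$. Both facts follow from $\g_{\geq-1}^\perp=\g_{\geq2}$.

For an orbit $Y$, Lemma~\ref{slice} gives $\Phi_X(Y)=0$ unless $X\leq Y$. Also $\Phi_X(X)\neq0$. This triangularity proves the next lemma.

\begin{lem}\label{basis}
The $\Phi_X$ form a basis of $\A(V)$. If $\phi\in\A(V)$ vanishes on all orbits outside an upward closed set $\mathcal U$, then $\phi$ is a combination of the $\Phi_X$ with $X\in\mathcal U$. In particular, $\phi$ is determined by its nilpotent values.\qed
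\end{lem}

We also need a standard slice argument; compare \cite{GG}.

\begin{lem}\label{average}
Let $\z$ be a graded subspace with $\z+[X,\g_{\geq1}]=\g_{\geq-1}$. If $\phi$ is a $\Cay(\g_{\geq1})$-invariant function on $X+\g_{\geq-1}$, then $\Av(\phi\,1_{X+\z})\asymp\Av(\phi\,1_{X+\g_{\geq-1}})$.
\end{lem}

\begin{proof}
For $i\geq-1$, the group $\Cay(\g_{\geq i+2})$ preserves $Z_i=X+\z+\g_{\geq i}$. It translates the component of degree $i$ by $[\g_{i+2},X]$. So every point of $Z_i$ is moved into $Z_{i+1}$ by the same positive number of elements, and $\Av(\phi\,1_{Z_{i+1}})\asymp\Av(\phi\,1_{Z_i})$.
\end{proof}

\section{Theta correspondence}\label{sec:theta}

\subsection{Generalized Whittaker models}

Let $V$ and $W$ be spaces of opposite types, and let $\omega$ be the Weil representation attached to $\BW=\Hom(V,W)$. For $\sigma\in\Irr(G(W))$, put $\Theta_V(\sigma)=\Hom_{G(W)}(\sigma,\omega)$.

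Suppose that $X\in\g(V)$ is nilpotent and that $\beta_1(X)$ embeds in $W$. The map $T_0\colon V\to V/\ker X\to W$ satisfies $T_0^*T_0=X$. Put $\nabla X=-T_0T_0^*$ and $W_X=(T_0V)^\perp$. The diagram of $\nabla X$ is obtained from that of $X$ by deleting the first column and adding $\dim W_X$ rows of length one. Moreover,
\begin{equation}\label{shift}
\beta_n(\nabla X)\cong(-1)^n\beta_{n+1}(X)\qquad(n\geq1).
\end{equation}

\begin{lem}\label{GZ}
\begin{enumerate}
\item[(i)] If $X\in\WF(\Theta_V(\sigma))$, then $\beta_1(X)$ embeds in $W$ and $\nabla X\in\WF(\sigma)$.
\item[(ii)] Suppose that $\nabla X\in\WF(\sigma)$. If $W_X=0$, then $X\in\WF(\Theta_V(\sigma))$. If $\dim W_X=1$, this holds for at least one of $\sigma$ and $\sigma\otimes\det$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Weyl symbol, an equivariant linear bijection from operators on $\omega$ to functions on $\BW$; see \cite{GHa}. If $P,P'$ have symbols $a,a'$, then $\tr PP'=|\BW|^{-1/2}\sum aa'$. The indicator of a coset $C$ of a coisotropic subspace is the symbol of an orthogonal projector $P_C$. With the symplectic form suitably scaled, $\omega(\Cay y)$ has symbol $\psi(\tr yT^*T)$ for nilpotent $y\in\g(V)$, and $\psi(-\tr yTT^*)$ for nilpotent $y\in\g(W)$.

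Hence the projector onto $\omega^{U_X,\psi_X}$ has symbol $1_Z$, where $Z=\{T: T^*T\in X+\g_{\geq-1}\}$. Explicitly, $T\in Z$ means
\begin{equation}\label{Z}
(Tv,Tv')=(v,Xv')\qquad(v\in V_i,\ v'\in V_j,\ i+j\geq2).
\end{equation}
If $Z\neq\varnothing$, then $\beta_1(X)$ embeds in $W$ by Lemma~\ref{slice}. Assume this. Grade $W$ by placing $T_0V_i$ in degree $i-1$ and $W_X$ in degree $0$. This is a grading for $\nabla X$. The coset $C=T_0+\BW_{\geq0}$ lies in $Z$.

Let $T\in Z$. By \eqref{Z}, $T$ is injective on $V_{\geq1}$, since $X$ is. By Witt's theorem, a $G(W)$-translate of $T$ agrees with $T_0$ on $V_{\geq1}$. For this translate and $j\leq0$, \eqref{Z} makes $(T-T_0)V_j$ orthogonal to $T_0V_{\geq2-j}=W_{\geq1-j}$. So the translate lies in $C$.

Every $T\in C$ maps $V_{\geq i+1}$ onto $W_{\geq i}$ for $i\geq1$. Thus if $gC$ meets $C$, then $g$ preserves the filtration of $W$, and $gC=C$. So $Z$ is the disjoint union of the translates of $C$, and
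\[
\omega^{U_X,\psi_X}=\Ind_H^{G(W)}(P_C\,\omega),\qquad H=\operatorname{Stab}(C)=G(W_X)\ltimes\Cay(\g(W)_{\geq1}).
\]
Finally, $-TT^*\in\nabla X+\g(W)_{\geq-1}$ for $T\in C$. The trace formula shows that $P_C$ is dominated by the projector for $\psi_{\nabla X}$, so $U_{\nabla X}$ acts on $P_C\,\omega$ by $\psi_{\nabla X}$. Both assertions now follow from Frobenius reciprocity and the Stone--von Neumann theorem.
\end{proof}

\subsection{Lusztig's symbols and first occurrence}

A \emph{symbol} is a pair of sets $A=\{a_1>a_2>\cdots\}$ and $B=\{b_1>b_2>\cdots\}$ of nonnegative integers, up to the usual shift. If it has $M$ entries, its rank is their sum minus $\lfloor(M-1)^2/4\rfloor$. Write $(A,B)\to(A',B')$ if, after shifting, $|A'|=|A|-1$, $|B'|=|B|$, and
\[
a_1>a_1'\geq a_2>a_2'\geq\cdots,\qquad b_1'\geq b_1>b_2'\geq b_2>\cdots .
\]

The Lusztig parameter of $\pi\in\Irr(G(V))$ contains two symbols, for the eigenvalues $\pm1$. Their numbers of entries have the parity of $\dim V$ if $V$ is orthogonal, and opposite parities if $V$ is symplectic. Let $e(\pi)$ be the number of distinct pairs $\{\alpha,\alpha^{-1}\}$ among the other eigenvalues. If $e(\pi)=0$, then $\pi$ is \emph{quadratic unipotent}, and the two ranks add up to $n_G$.

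\begin{thm}[Pan \cite{P1,P2}; see also {\cite[Theorem 2.2]{W}}]\label{Pan}
Fix two Witt towers of opposite types. The parameters for each tower can be written as $(z;A,B)$, where $(A,B)$ is one of the two symbols, suitably ordered, and $z$ is the remaining data, so that the following holds.
\begin{enumerate}
\item[(i)] The representations corresponding to $(z;A,B)$ are the $(z;B',A')$ with $(A,B)\to(A',B')$. In particular, $e$ and the other symbol are preserved.
\item[(ii)] On the orthogonal side, twisting by $\det$ interchanges $A$ and $B$, and twisting by the spinor character interchanges the two symbols. On the symplectic side, passing to the other orthogonal tower of the same parity interchanges $A$ and $B$, and changing the parity selects the other symbol.
\end{enumerate}
\end{thm}

Call a constituent of $\Theta_V(\sigma)$ \emph{new} if it is not lifted from a smaller space in the tower of $W$. Among the $(A',B')$ in (i), the only one of least rank is $(A\setminus\{a_1\},B)$. So a new constituent is obtained by adjoining a new largest entry to $A'$, and $\dim V$ determines this entry. Thus \emph{$\Theta_V(\sigma)$ has at most one new constituent}. By Lemma~\ref{GZ}(i), a constituent having an orbit of rank at least $\dim W-1$ is new.

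\begin{cor}\label{lift}
Let $k=\dim V-\dim W>\dim W$. For an orbit $X$ in $\g(W)$, let $\tilde X$ be the orbit in $\g(V)$ with $\beta_1(\tilde X)\cong W$ and $\nabla\tilde X=X$. For each $\sigma\in\Irr(G(W))$ there is $\tilde\sigma\in\Irr(G(V))$, with $e(\tilde\sigma)=e(\sigma)$, such that $X\in\WF(\sigma)$ if and only if $\tilde X\in\WF(\tilde\sigma)$. The map $X\mapsto\tilde X$ adds a column of length $k$, preserves and reflects the order, and sends maximal elements to maximal elements.
\end{cor}

\begin{proof}
Take the new constituent and apply Lemma~\ref{GZ} and \eqref{shift}. An orbit $Y\geq\tilde X$ in $\WF(\tilde\sigma)$ has $\beta_1(Y)\cong W$, so it is again in the image.
\end{proof}

\subsection{Quadratic unipotent representations}

For a symbol with $M$ entries and largest entry $a$, put $\delta=2a-M+2$. Say that the symbol is \emph{tied} if $a$ lies in both $A$ and $B$. Deleting one copy of $a$ from a tied symbol raises $\delta$ by one and leaves an untied symbol. Deleting $a$ from an untied symbol lowers $\delta$.

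The \emph{leading symbol} of $\pi$ is the one with the larger $\delta$. In case of equality we choose a tied one if possible.

\begin{prop}\label{qu}
Let $\pi\in\Irr(G(V))$ be quadratic unipotent, and let $\delta$ refer to its leading symbol. All maximal elements of $\WF(\pi)$ have the same Jordan type. This type has $\delta-1$ rows in the untied symplectic case, and $\delta$ rows otherwise. In the untied orthogonal case it has a row of length one.
\end{prop}

\begin{proof}
The case $V=0$ is clear. Twisting by characters of order two does not change $\WF(\pi)$. By Theorem~\ref{Pan}, we may therefore assume that $\pi$ is the new constituent of $\Theta_V(\sigma)$, where $\sigma\in\Irr(G(W))$ is obtained by deleting the largest entry of the leading symbol. The rank formula gives
\[
k:=\dim V-\dim W=\begin{cases}\delta\geq1&\text{if $V$ is orthogonal},\\ \delta-1\geq0&\text{if $V$ is symplectic}.\end{cases}
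\]
We use induction on the dimension, treating orthogonal spaces first. So the proposition holds for $\sigma$.

In the tied case there is a \emph{companion lift}: $\Theta_V(\sigma\otimes\det)$ if $V$ is symplectic, and the lift of $\sigma$ to the other space of dimension $\dim V$ if $V$ is orthogonal. It has no new constituent, because the entry to be adjoined already lies in the set concerned.

Let $X\in\WF(\pi)$, and choose a maximal $Y'\in\WF(\sigma)$ with $\nabla X\leq Y'$. We shall find $Y\in\WF(\pi)$ such that $\nabla Y=Y'$ and $\beta_1(X)$ embeds in $\beta_1(Y)$. Then $X\leq Y$ by \eqref{shift}. In each case the Jordan type of $Y$ is independent of $X$ and is as stated.

\emph{Case 1: untied.} By induction and the choice of the leading symbol, $Y'$ has at most $\delta-1$ rows. Add a column of length $k$ to obtain $Y$. If $V$ is orthogonal, this creates a row of length one, whose sign we choose so that $Y\in\g(V)$. Now $\beta_1(Y)\cong W$, and $Y\in\WF(\pi)$ by Lemma~\ref{GZ}(ii).

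\emph{Case 2: tied, $V$ orthogonal.} Here $Y'$ has $k$ rows. Adding a column of length $k$ gives an orbit $Y$ on one of the two spaces of dimension $\dim V$, with $\beta_1(Y)\cong W$. It belongs to a new constituent of the lift to that space. This excludes the companion lift, so $Y\in\WF(\pi)$.

\emph{Case 3: tied, $V$ symplectic.} Here $Y'$ has $k+2$ rows, and the multiplicity space $U(Y')$ of its rows of length one is nonzero. Let $L\subset U(Y')$ be a nondegenerate line. Deleting $L$ and adding a column of length $k+1$ gives $Y$ with $\nabla Y=Y'$ and $W_Y\cong L$. By Lemma~\ref{GZ}(ii) and the remark on the companion lift, $Y\in\WF(\pi)$.

It remains to choose $L$ so that $\beta_1(X)$ embeds in $L^\perp$. The orbit $\nabla X\leq Y'$ has at least $k+2$ rows, and at most $k+2\dim W_X$. Hence $W_X\neq0$. If $\dim W_X\geq2$, any $L$ works. If $\dim W_X=1$, we need $L\cong W_X$, which is possible when $\dim U(Y')\geq2$.

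Suppose finally that both dimensions are one. Then $\rk\nabla X=\rk Y'$. For any orbit $Z$ on $W$, the space $U(Z)$ has dimension $\dim W-2\rk Z+\rk Z^2$ and is Witt equivalent to $W\perp\beta_2(Z)$. As $U(\nabla X)\supset W_X$, we get $\rk(\nabla X)^2\geq\rk Y'^2$. So $\beta_2(\nabla X)\cong\beta_2(Y')$, and $W_X\cong U(Y')$.
\end{proof}

\section{Descents and the composition law}\label{sec:desc}

In this section and the next, $V$ is orthogonal. A family of invariant functions on the $\g(V)$ is regarded as one function on isomorphism classes of pairs $(V,x)$. We put $\A=\prod_V\A(V)$.

\subsection{Surgery}

Let the bar denote $t\mapsto-t$. An element $x\in\g(V)$ makes $V$ an $\F[t]$-module with the nondegenerate skew-Hermitian form
\[
h(v,w)=((t-x)^{-1}v,w)\in\F(t)/\F[t].
\]
The original form is the coefficient of $t^{-1}$ in the expansion at infinity. In this way pairs $(V,x)$ are the same as finite skew-Hermitian modules. We write $R\sim bt^{-m}$ if $R=bt^{-m}+O(t^{-m-1})$ at infinity.

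A \emph{framing} of rank $j$ consists of $v\in V^j$ and an invertible skew-Hermitian matrix $R$ over $\F(t)$ lifting $(h(v_a,v_b))$. Its \emph{surgery} is the module
\[
V_{v,R}=\{(w,\xi)\in V\times\F(t)^j:\xi_a\equiv h(w,v_a)\}\big/\textstyle\sum_a\F[t]\,(v_a,R_{a\bullet}),
\]
with the form $h(w,w')+\xi R^{-1}\bar\xi'^{\top}$. It is unchanged when $(v,R)$ is replaced by $(gv,gR\bar g^\top)$, with $g\in\GL_j(\F[t])$.

To describe it by matrices, present $V$ as the cokernel of a skew-Hermitian polynomial matrix $M$, with $h$ given by $M^{-1}$. For example, take $M=B^{-1}(t-x)$, where $B$ is a Gram matrix and matrices act on row vectors. Lift $v$ to a polynomial matrix $K$. Then $P=R-KM^{-1}\bar K^\top$ is polynomial, and $V_{v,R}$ is presented by
\begin{equation}\label{border}
M'=\begin{pmatrix}M&-\bar K^\top\\ K&P\end{pmatrix},\qquad\det M'=\det M\det R .
\end{equation}
The identification sends $(u,u')$ to $(u,\,uM^{-1}\bar K^\top+u')$.

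It follows that two successive surgeries of rank one, with framings $R_1$ and $R_2$, form a surgery of rank two with $R_{11}=R_1$ and $\det R=R_1R_2$. The second vector is the class of $(v_2,R_{21})$. So the rank two framing is determined exactly up to $v_2\mapsto v_2+g(t)v_1$. The same holds for more steps.

\subsection{The composition law}

A \emph{letter} is a monomial $\alpha=at^{-m}$, where $a\in\F^\times/\F^{\times2}$ and the \emph{length} $m$ is an odd integer of either sign. Define
\[
(E_\alpha\phi)(V,x)=\sum_{(v,R):\ R\sim\alpha}\phi(V_{v,R}).
\]
This is a finite sum over framings of rank one, independent of the representative $a$. By \eqref{border}, $\dim V_{v,R}=\dim V-m$.

A \emph{block} is either a letter of positive length, or a \emph{pair} $\alpha=Jt^{-m}$, where $m>0$ is even and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a pair, define $E_\alpha$ by the same formula with framings of rank two. A block determines a nilpotent $X_\alpha$ on a space $S_\alpha$, having one or two rows of length $m$ and generators $v^0$ with Gram matrix $\alpha$. Every orbit is an orthogonal sum of blocks.

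For a positive letter $\alpha$ and $V=S_\alpha\perp V'$, the \emph{descent} $D_\alpha\pi$ is the representation of $G(V')$ on $\pi^{U_X,\psi_X}$, where $X=X_\alpha\oplus0$. If $S_\alpha$ does not embed in $V$, it is zero.

\begin{lem}\label{block}
\begin{enumerate}
\item[(i)] For a positive letter $\alpha$ and $\phi\in\A$, we have $E_\alpha\phi\in\A$ and $[\pi,E_\alpha\phi]\asymp[D_\alpha\pi,\phi]$.
\item[(ii)] If $\alpha$ is a block of length $m$ and $X'$ has no row longer than $m$, then $E_\alpha\Phi_{X'}\asymp\Phi_{X_\alpha\oplus X'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(v,R)$ be a framing with $R\sim\alpha$. As $m>0$, we have $R_{ab}=((t-x)^{-1}v_a,v_b)$. The vectors $x^iv_a$ with $i<m$ span a nondegenerate subspace $S$. Each class in $V_{v,R}$ has a unique representative with $\xi=O(t^{-m-1})$, and then $w\in S^\perp$. So $V_{v,R}$ is $S^\perp$ with the compression of $x$.

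Write $V=S_\alpha\perp V'$, let $\pr\colon\g\to\g(V')$ be the projection, and put
\[
\z=\g(S_\alpha)_{\geq0}\oplus(v^0\wedge V')\oplus\g(V').
\]
The Gram matrix of the $x^iv_a$ is block antitriangular, with the same antidiagonal as for $(X_\alpha,v^0)$. By Witt's theorem, some $g\in G$ has $gv=v^0$ and $gxg^{-1}\in X_\alpha+\z$. These $g$ form one coset of $\Cay(\g(S_\alpha)_{\geq2})\times G(V')$. Conversely, $v^0$ gives such a framing of each $x\in X_\alpha+\z$, with surgery $\pr x$. Hence
\[
E_\alpha\phi\asymp\Av(1_{X_\alpha+\z}\cdot\phi\circ\pr).
\]

For any $X=X_\alpha\oplus X'$, the off-diagonal part $S_\alpha\wedge V'$ of $\g$ is spanned by $v^0\wedge V'$ and its image under $\operatorname{ad}X$. Indeed, $X^iv^0_a\wedge w\equiv\pm v^0_a\wedge X^iw$ modulo that image. Also $v^0\wedge V'\subset\g_{\geq0}$ when $X'$ has no row longer than $m$. So Lemma~\ref{average} applies with $\g(V')$ replaced by $\g(V')_{\geq-1}$ in $\z$, and gives (ii).

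For (i), take $X'=0$. The grading is even, and $\pr$ is $U_X$-invariant on $X+\g_{\geq0}$. So $E_\alpha\phi\asymp\Av(1_{X+\g_{\geq0}}\cdot\phi\circ\pr)$. The function being averaged has Fourier transform supported on $\g(V')\oplus\g_{\geq2}$, with value $\asymp\hat\phi(y')\psi(-\tr Xy)$ at $y'+y$. For nilpotent $y'$, the element $u=\Cay(y')^{-1}\Cay(y'+y)$ runs over $U_X$ as $y$ varies, and $\psi_X(u)=\psi(\tr Xy)$. This proves (i).
\end{proof}

\begin{lem}[compare {\cite[Section 5]{W}}]\label{pair}
Let $m>0$ be even and $a\in\F^\times$. Put $\kappa_c=2-\#\{b\in\F:b^2=1-ac\}\geq0$. Then
\[
2E_{Jt^{-m}}=E_{at^{1-m}}E_{at^{-1-m}}+q\sum_{c\in\F^\times}\kappa_c\,E_{ct^{-1-m}}E_{ct^{1-m}} .
\]
\end{lem}

\begin{proof}
For $a',b,c\in\F$ with $a'c+b^2=1$, sum over the framings of rank two with
\[
R_{11}\sim a't^{1-m},\qquad R_{12}\sim bt^{-m},\qquad R_{22}\sim ct^{-1-m}.
\]
The substitution $v_1\mapsto v_1+\gamma tv_2$ changes $(a',b,c)$ to $(a'-2\gamma b-\gamma^2c,\,b+\gamma c,\,c)$. Together with $v_1\mapsto-v_1$, it shows that the resulting operator depends only on $c$. Call it $S_c$.

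The diagonal entries of $R$ are odd, so taking $(a',b)=(0,1)$ gives $E_{Jt^{-m}}=\sum_cS_c$. A class modulo $v_2\mapsto v_2+gv_1$ with $R_{11}\sim at^{1-m}$ has one representative with $R_{12}=O(t^{-m})$. Thus $E_{at^{1-m}}E_{at^{-1-m}}=\sum_bS_{(1-b^2)/a}$. For $c\neq0$, a class modulo $v_1\mapsto v_1+gv_2$ with $R_{22}\sim ct^{-1-m}$ has $q$ representatives with $b=0$. Thus $S_c=qE_{ct^{-1-m}}E_{ct^{1-m}}$. The identity follows, since $\kappa_0=0$.
\end{proof}

\subsection{Descent sequences and rational orbits}

A \emph{word} is a sequence of letters $\mu=(\mu_1,\dots,\mu_r)$. Write $\mu_1\cdots\mu_j=c_j(\mu)\,t^{-M_j(\mu)}$. Let $N_\varnothing$ be the indicator of the zero space, and put
\[
N_\mu=E_{\mu_1}\cdots E_{\mu_r}N_\varnothing .
\]
For a given $V$ we consider only words with $M_r(\mu)=\dim V$. Write $\mu\leq\nu$ if, for each $j$, either $M_j(\mu)<M_j(\nu)$ or $\mu_1\cdots\mu_j=\nu_1\cdots\nu_j$.

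To form a \emph{word of an orbit} $Y$, split $Y$ into blocks and list them by decreasing length. Append any number of formal pairs of length $0$. Then replace each pair of length $m$ by $(at^{1-m},at^{-1-m})$, for any $a$. Let $Y_1\geq Y_2\geq\cdots$ be the row lengths. For a word $\nu$ of $Y$, we have $M_j(\nu)=Y_1+\dots+Y_j$, less one if $j$ splits a pair.

Call $j$ \emph{free} if it splits a pair or if $Y_j=Y_{j+1}$ is odd. Fix a nonsquare $\eta$. For free $j$, multiplying $\nu_j$ and $\nu_{j+1}$ by $\eta$ gives another word of $Y$, in which only $c_j$ has changed.

\begin{lem}\label{tri}
Write $\mu\preceq Y$ if $M_j(\mu)-nj\leq\rk Y^n$ for all $j$ and all $n\geq0$, and $c_j(\mu)=\det\beta_n(Y)$ whenever equality holds with $n$ even.
\begin{enumerate}
\item[(i)] If $N_\mu(Y)\neq0$, then $\mu\preceq Y$. If $\mu$ is a word of $Y$, then $N_\mu(Y)\neq0$.
\item[(ii)] We have $\mu\preceq Y$ if and only if $\mu\leq\nu$ for some word $\nu$ of $Y$.
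\item[(iii)] For a word $\mu$ of $X$, we have $\mu\preceq Y$ if and only if $X\leq Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first $j$ surgeries give a framing with $\det R\sim c_jt^{-M_j}$. Then $t^nR$ lifts a Gram matrix on $V/\ker Y^n$. The corresponding bordered matrix \eqref{border} has polynomial entries. Up to a square, its determinant has leading term $c_j\det\beta_n(Y)\,t^{\rk Y^n+nj-M_j}$, so the exponent is nonnegative. Suppose that it is zero and $n$ is even. Then the determinant is constant, and the matrix is alternating at $t=0$. So the determinant is a square.

For the second assertion, remove the blocks one at a time. For a pair, including a formal one with $v^0=0$, use the vectors $v^0_1-\frac a2tv_2^0$ and $v_2^0$.

(ii) Sufficiency follows from (i). For necessity, note that $\rk Y^n+nj\geq Y_1+\dots+Y_j$, with equality exactly when $Y_j\geq n\geq Y_{j+1}$. So $Y$ has at most $r$ rows. Since $M_j\equiv j\pmod2$, we get $M_j(\mu)\leq M_j(\nu)$ for any word $\nu$ of $Y$. Suppose equality holds. If $j$ is not free, there is an even $n$ in the above range, so $c_j(\mu)=\det\beta_n(Y)=c_j(\nu)$. If $j$ is free, we adjust $\nu$.

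(iii) As $\mu\preceq X$, the relation $X\leq Y$ implies $\mu\preceq Y$. Conversely, given $n$, let $j$ be the number of rows of $X$ longer than $n$. Then $M_j(\mu)-nj=\rk X^n$, and $\mu\preceq Y$ says that $\beta_n(X)$ embeds in $\beta_n(Y)$.
\end{proof}

\section{Descents and Lusztig induction}\label{sec:ind}

\subsection{Lusztig restriction}

Let $d\geq1$ and $\varepsilon=\pm1$, and put $Q=\varepsilon q^d$. Take a generator of $\F_{q^d}^\times$ if $\varepsilon=-1$, and its square if $\varepsilon=1$. Let $f_0$ be its minimal polynomial, scaled so that $f_0(0)=1$, and put $f(t)=f_0(t^2)$. Then $f$ is irreducible if $\varepsilon=-1$, and is a product of two distinct conjugate primes if $\varepsilon=1$. Up to a square, its leading term is
\[
f_\infty=(-t^2)^d\quad(\varepsilon=1),\qquad f_\infty=\eta(-t^2)^d\quad(\varepsilon=-1).
\]

Let $(V_1,s)$ be the module $\F[t]/f$ with the form $tu\bar u'/f$. The centralizer of $s$ is a maximal torus $T$ of $\SO(V_1)$, of order $q^d-\varepsilon$. For $V=V_1\perp V_2$ we have the twisted Levi subgroup $L=T\times\SO(V_2)$. Put
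\[
I_T\chi=\epsilon_G\epsilon_L\,R_L^{\SO(V)}(1\otimes\chi),
\]
where $\epsilon_H$ is $-1$ to the split rank of $H$. Replacing $1$ by another character of $T$ does not change the values at unipotent elements.

Let ${}^*R$ be the twisted restriction from $\g(V)$ to the Lie algebra of $L$, adjoint to the geometric induction of \cite[Chapter 5]{Le}. It satisfies the usual character formula, which computes it inside the centralizer of the semisimple part.

\begin{thm}[Letellier, Lusztig, Shoji]\label{Let}
Let $\phi\in\A(V)$.
\begin{enumerate}
\item[(i)] The Fourier transform of ${}^*R\phi$ has nilpotent support.
\item[(ii)] If $\dim V$ is odd or $\varepsilon=1$, then $\widehat{{}^*R\phi}=\epsilon_G\epsilon_L\,{}^*R\hat\phi$. Moreover, $\Cay$ then identifies ${}^*R\hat\phi$ with the Lusztig restriction of $\hat\phi$.
\end{enumerate}
\end{thm}

This statement combines several sources, so we explain why it holds for every odd $q$. For $\varepsilon=1$ it is the elementary case of Harish-Chandra restriction. By \cite[Chapter 6]{Le}, geometric induction commutes with Fourier transform up to a scalar on each cuspidal series, which gives (i). The scalar is $\epsilon_G\epsilon_L$ times a ratio of Lusztig constants for two rational forms of the cuspidal pair. For odd $\dim V$ this pair lives on an odd orthogonal algebra, which has no outer form, so the ratio is $1$. The comparison with Lusztig restriction is \cite[Theorem 1.14]{L90}. Shoji \cite[Theorem 4.2]{Sh} proved it for all $q$ when the center is connected, as it is for odd $\SO(V)$ and for general linear and unitary groups.

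Put $\partial_T\phi(y)={}^*R\phi(s\oplus y)$ for $y\in\g(V_2)$. By (i), ${}^*R\phi=1\otimes\partial_T\phi$, and $\partial_T$ preserves $\A$. By (ii),
\begin{equation}\label{adj}
[I_T\chi,\phi]=q^{d/2}|T|^{-1}[\chi,\partial_T\phi]\qquad(\dim V\text{ odd, or }\varepsilon=1).
\end{equation}

Away from the prime $t$, a skew-Hermitian module is determined by its underlying module \cite{Wa}. Suppose that the $f$-primary part of $y$ is $\F[t]/f^l$, with $l\geq0$. Write $\phi\langle\lambda\rangle$ for the value of $\phi$ when this part is replaced by one of Jordan type $\lambda$. Then
\begin{equation}\label{local}
Q\,\partial_T\phi(y)=\phi\langle l,1\rangle+(Q-1)\,\phi\langle l+1\rangle .
\end{equation}
Indeed, the character formula reduces this to $\GL_1\times\GL_l\subset\GL_{l+1}$ over $\F_{q^d}$, or to its unitary form. In the linear case, a proportion $1/Q$ of the extensions of the two Jordan blocks splits when $l\geq1$. The unitary case follows by Ennola duality for Green functions \cite{Ka}. For $l=0$ the formula reads $\partial_T\phi(y)=\phi(s\oplus y)$.

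\subsection{The commutation relation}

\begin{prop}\label{comm}
For every letter $\alpha$, the operator $E_\alpha$ preserves $\A$. On $\A$ we have
\[
\partial_TE_\alpha=Q\,E_\alpha\partial_T+|T|\,E_{f_\infty\alpha}.
\]
\end{prop}

\begin{proof}
Let $\phi\in\A$, and let $y\in\g(V_2)$ have $f(y)$ invertible. We first show that
\begin{equation}\label{count}
E_\alpha\phi(s\oplus y)=Q\,E_\alpha\partial_T\phi(y)+|T|\,E_{f_\infty\alpha}\phi(y).
\end{equation}
Multiplying $h$ by $f$ does not change the class of a module on which $f$ is invertible. At the prime $t$, this holds because $f$ is the square of an even power series. So the last term of \eqref{count} may be computed on $(V_2,fh)$.

A framing $(v_1+v_2,R)$ of $V_1\oplus V_2$ gives a framing $(v_2,fR)$ of $(V_2,fh)$. Fix the latter, with $R\sim\alpha$. The only condition on $v_1$ is that $h(v_1,v_1)$ be the polar part of $R$ at $f$. After inverting $f$, the map $(w,\xi)\mapsto(w,f\xi)$ identifies the two surgeries, up to the factor $f$ in the form. So only their $f$-primary parts need be compared. Let $l\geq-1$ be the order of $R$ at $f$. By \eqref{border}, the surgery along $(v_2,fR)$ has type $(l+1)$.

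If $l=-1$, there are $|T|$ choices of $v_1$, and each surgery has trivial $f$-primary part. This is the contribution of $(v_2,fR)$ to the last term of \eqref{count}.

The case $l\geq0$ occurs exactly when $(v_2,R)$ is a framing of $(V_2,h)$, and that surgery has type $(l)$. The condition is now $h(v_1,v_1)=0$. The choice $v_1=0$ gives type $(l,1)$. There are $(1+\varepsilon)|T|$ other choices. Each gives type $(l+1)$, because at each prime dividing $f$ the $2\times2$ presentation \eqref{border} has a unit entry. As $\varepsilon|T|=Q-1$, the total is
\[
|T|\,\phi\langle l+1\rangle+\bigl(\phi\langle l,1\rangle+(Q-1)\phi\langle l+1\rangle\bigr).
\]
With \eqref{local}, this proves \eqref{count}.

Given $V_2$ and a letter $\alpha'$, choose $d$ so large that $2d>\dim V_2$ and $\alpha=\alpha'/f_\infty$ is positive. Then \eqref{count} holds for all $y$, so Lemma~\ref{block}(i) gives $E_{\alpha'}\phi\in\A(V_2)$. For general $T$, both sides of the asserted relation therefore lie in $\A$. They agree at nilpotent elements by \eqref{count}, hence everywhere by Lemma~\ref{basis}.
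\end{proof}

\subsection{The product formula}

We may now define $F_\chi(\mu)=[\chi,N_\mu]$ for all words with $r$ letters. Introduce commuting invertible operators on functions of words by
\[
(x_iF)(\mu)=q^{i-1/2}F(\dots,-t^2\mu_i,\dots),\qquad(u_iF)(\mu)=(-1)^{i-1}F(\dots,\eta\mu_i,\dots).
\]
To $H=\GL_n(q^d)$ attach the variables $w_i=x_i^d$, and to $H=\U_n(q^d)$ the variables $w_i=x_i^du_i$. Label the unipotent characters of $H$ by partitions, so that
\[
\rho_\lambda=\pm\frac1{n!}\sum_{\tau\in S_n}\chi^\lambda(\tau)\,\epsilon_{T_\tau}R^H_{T_\tau}(1);
\]
see \cite[Section 15.4]{DM}. If $\rho$ is $\rho_\lambda$ times a linear character, let $s_\rho$ be the Schur polynomial $s_\lambda(w_1,\dots,w_r)$.

\begin{thm}\label{prod}
Let $\dim V$ be odd, and let $L=H_1\times\dots\times H_m\times\SO(V_0)$ be a twisted Levi subgroup, with the $H_i$ and $\rho_i$ as above. If $\chi=R_L^{\SO(V)}(\rho_1\otimes\dots\otimes\rho_m\otimes\chi_0)$, then
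\[
F_\chi=\pm s_{\rho_1}\cdots s_{\rho_m}F_{\chi_0}.
\]
\end{thm}

\begin{proof}
Move $\partial_T$ through $N_\mu$ by Proposition~\ref{comm}, and use $\partial_TN_\varnothing=0$. By \eqref{adj},
\[
F_{I_T\chi_0}=\sum_ix_i^d\,F_{\chi_0}\quad(\varepsilon=1),\qquad F_{I_T\chi_0}=\sum_ix_i^du_i\,F_{\chi_0}\quad(\varepsilon=-1).
\]
A cycle of length $j$ in $\tau$ contributes a factor of $T_\tau$ of type $(dj,1)$ in the linear case, and of type $(dj,(-1)^j)$ in the unitary case. In both cases it acts by the power sum $\sum_iw_i^j$. The theorem follows from transitivity of Lusztig induction and the Frobenius formula for $s_\lambda$.
\end{proof}

\section{Rational wavefront sets}\label{sec:main}

Let $V$ be orthogonal. A \emph{top word} of $\pi$ is a word of a maximal element of $\WF(\pi)$. By Lemmas~\ref{basis} and~\ref{tri}, $N_\mu$ is a combination of the $\Phi_Y$ with $\mu\preceq Y$. If $\mu$ is a word of $X$, these are the $Y\geq X$, and $\Phi_X$ does occur. Therefore:
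\begin{equation}\label{top}
\text{$F_\pi$ is nonzero at top words, and each word in its support is below a top word.}
\end{equation}

\subsection{Proof of Theorem \ref{main} (i)}

By Corollary~\ref{lift}, applied at most twice, we may assume that $V$ is orthogonal of odd dimension. Take $r=\dim V$, so that every orbit has a word with $r$ letters.

Call a function on words \emph{pure} if there is a sequence of lengths such that every word in its support is below a word in its support with those lengths. Assertion (i) for $\pi$ is equivalent to purity of $F_\pi$. One direction is \eqref{top}. For the other, let $\mu$ be a word of a maximal orbit $X$, and let $\mu'\geq\mu$ be in the support. Then $\mu'\preceq Y$ for some $Y\in\WF(\pi)$. Lemma~\ref{tri} gives $X\leq Y$, so $X=Y$ and $\mu'$ has the same lengths as $\mu$. These lengths determine the Jordan type of $X$.

Multiplication by $s_\lambda(w)$ preserves purity. Indeed, $s_\lambda=w^\lambda\bar s_\lambda$, where $\bar s_\lambda$ is a polynomial in the $w_{i+1}/w_i$ with constant term $1$. The monomial $w^\lambda$ translates the support and respects the order. Each $w_{i+1}/w_i$ moves the support strictly down, since it lowers $M_i$ and changes no other partial product. So $\bar s_\lambda$ leaves the values at the largest lengths unchanged, and creates only words below them.

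By Jordan decomposition \cite[Theorem 13.25]{DM}, $\pi|_{\SO(V)}$ is, up to sign, of the form in Theorem~\ref{prod} with $\chi_0$ quadratic unipotent. Now $F_{\chi_0}$ is pure by Proposition~\ref{qu}. Hence so is $F_\pi$.\qed

\medskip
In this argument, each factor $\GL_n(q^d)$ or $\U_n(q^d)$ accounts for $d$ pairs of eigenvalues and adds at least $2d$ to the first length. So a top word $\nu$ of an irreducible $\pi$ satisfies
\begin{equation}\label{eig}
2e(\pi)\leq M_1(\nu)-1\quad(\dim V\text{ odd}),\qquad 2e(\pi)\leq M_1(\nu)+1\quad(\dim V\text{ even}).
\end{equation}
The even case follows from the odd one by adding two columns.

\subsection{Proof of Theorem \ref{main} (ii)}\label{sec:ii}

Call a word \emph{effective} if it consists of positive letters followed by any number of formal pairs $(at,at^{-1})$. Top words are effective. A formal pair at the end only multiplies $N_\mu$ by $2$. So by Lemma~\ref{block}(i), $F_\pi$ is nonnegative on effective words, for every representation $\pi$.

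The next lemma is a standard exchange of roots \cite{GRS}.

\begin{lem}\label{root}
Let $\alpha$ be a letter of length at least $3$, and let $\tau$ be an irreducible constituent of $D_\alpha\pi$. If $\chi$ is a character of $\GL_1$ and the parabolic induction $\chi\rtimes\tau$ is irreducible, then $\chi\rtimes\tau$ occurs in $D_{-t^2\alpha}\pi$.
\end{lem}

\begin{proof}
The descent $D_{-t^2\alpha}$ is defined by the unipotent radical for an isotropic flag with basis $e_1,\dots,e_l$. Its character is $\psi(\sum_ju_{e_j,e_{j+1}})$, where $e_{l+1}$ is anisotropic. Let $e'$ be an isotropic vector of the space $V'$ of this descent.

For $0\leq i\leq l$, let $U_i$ be the unipotent radical for the flag $e_1,\dots,e_i,e',e_{i+1},\dots,e_l$. Let $K_i\subset U_i$ be defined by $u_{e',e_{i+1}}=0$. The same formula defines a character of $K_i$. For $i\geq1$, the group $K_{i-1}$ is the subgroup $u_{e_i,e'}=0$ of $U_i$. The two omitted root groups have commutator $(e_i,e_{i+1})$, on which the character is nontrivial. By the Stone--von Neumann theorem, averaging identifies the eigenspaces of $K_i$ and $K_{i-1}$ in $\pi$. It is equivariant for the Levi subgroup $\GL_1\times G(V'')$ of $G(V')$ attached to $e'$.

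For $i=l$, the eigenspace is the Jacquet module of $D_{-t^2\alpha}\pi$. For $i=0$, decompose it under $U_0/K_0\cong\F$. Each nontrivial character contributes $D_\alpha\pi$, and $\GL_1$ permutes these characters simply transitively. So the Jacquet module contains $\chi\otimes\tau$, and Frobenius reciprocity applies.
\end{proof}

\begin{prop}\label{down}
Let $\pi$ be irreducible and $\dim V$ odd. Let $\mu$ be a word of positive letters, and let $\nu\geq\mu$ be a top word of $\pi$. If $M_{j+1}(\nu)-M_j(\mu)\leq q-4$ for $0\leq j<r$, then $F_\pi(\mu)>0$.
\end{prop}

\begin{proof}
We use induction on the odd number $r$. If $r=1$, then $\mu=\nu$.

A \emph{plain move} at $j$ multiplies the $j$th letter by $-t^2$ and divides the next one by $-t^2$. A \emph{twisted move} uses $-\eta t^2$ instead. Either lowers $M_j$ by $2$ and changes no other partial product. We use moves at $1$ and $2$ to pass from $\nu$ to a word beginning with $\mu_1,\mu_2$, staying in the support of $F_\pi$.

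We shall use the following bound. Let $\tau$ be a constituent of $D_{\kappa_j}\cdots D_{\kappa_1}\pi$, and let $\nu'$ be a top word of $\tau$ with $r-j$ letters. Then $F_\pi(\kappa_1,\dots,\kappa_j,\nu')>0$. By part (i),
\begin{equation}\label{bound}
M_j(\kappa)+M_i(\nu')\leq M_{j+i}(\nu).
\end{equation}

\emph{Step 1: twisted moves from the top.} There are $(q-1)/2$ pairs of eigenvalues $\neq\pm1$ in $\U_1(q)$, and $e(\pi)\leq(q-5)/2$ by \eqref{eig}. So two of them are unused. Inducing with them from $\U_1\times\SO(V)$ or $\U_2\times\U_2\times\SO(V)$ gives irreducible characters, up to sign. By Theorem~\ref{prod}, we obtain representations whose functions are $\pm s_{(1)}F_\pi$ and $\pm s_{(1,1)}^2F_\pi$. Their signs are fixed by positivity at top words.

Put $L_i=-w_{i+1}/w_i$, where $w_i=x_iu_i$. If $\kappa'$ is the twisted move of $\kappa$ at $i$, then $(L_iF)(\kappa')=qF(\kappa)$. For $S\subset\{1,2\}$, let $\nu^S$ be obtained from $\nu$ by twisted moves at the elements of $S$. Put $f_S=q^{-|S|}F_\pi(\nu^S)$. By purity, only the monomials $1,L_1,L_2,L_1L_2$ contribute at $\nu^S$. Modulo the others,
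\[
\bar s_{(1)}=1-L_1+L_1L_2,\qquad\bar s_{(1,1)}^2=1-2L_2+2L_1L_2 .
\]
Nonnegativity for the two induced representations gives
\[
f_{\{1\}}\geq f_\varnothing,\qquad f_{\{2\}}\geq2f_\varnothing,\qquad f_{\{1,2\}}\geq f_{\{2\}}-f_\varnothing .
\]
We use the last two only when $2$ is not free. Since $\dim V$ is odd, $\nu_2$ then has length at least $3$, so all words involved are effective. In the cases used, therefore, $f_S\geq f_\varnothing>0$.

\emph{Step 2: plain moves.} Let $\kappa$ be effective with $F_\pi(\kappa)>0$. Let $j\leq2$, and suppose that $\kappa_j$ has length at least $3$ and that $M_j(\kappa)>M_j(\mu)$. Choose an irreducible $\tau\subset D_{\kappa_j}\cdots D_{\kappa_1}\pi$ with $F_\tau(\kappa_{j+1},\dots,\kappa_r)>0$. By \eqref{bound}, its top words have first length at most $q-6$. So $e(\tau)<(q-3)/2$ by \eqref{eig}. Hence $\GL_1$ has a character $\chi$, with $\chi^2\neq1$, whose eigenvalue is unused by $\tau$. Then $\chi\rtimes\tau$ is irreducible.

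Put $\alpha=-t^{-2}\kappa_{j+1}$ and $\phi=N_{(\kappa_{j+2},\dots,\kappa_r)}$. Apply \eqref{adj} and Proposition~\ref{comm} with $T=\GL_1$, and then Lemma~\ref{block}(i). For some positive constants $C,C'$, we get
\[
[\chi\rtimes\tau,E_\alpha\phi]=C\,[\tau,E_{\kappa_{j+1}}\phi]+C'\,[\chi\rtimes D_\alpha\tau,\phi]>0 .
\]
By Lemma~\ref{root}, the plain move of $\kappa$ at $j$ is in the support of $F_\pi$.

\emph{Step 3: induction.} For $j=1,2$ with $M_j(\mu)<M_j(\nu)$, plain moves alone may lead to the wrong class $c_j$. In that case, first change $\nu$ if $j$ is free, and first make one twisted move otherwise. Then make plain moves at $1$, followed by plain moves at $2$. By Steps 1 and 2, we reach a word $\kappa\geq\mu$ in the support that begins with $\mu_1,\mu_2$.

Choose an irreducible $\tau\subset D_{\mu_2}D_{\mu_1}\pi$ with $F_\tau(\kappa_3,\dots,\kappa_r)\neq0$. By \eqref{top}, it has a top word above $(\mu_3,\dots,\mu_r)$. By \eqref{bound}, the hypothesis of the proposition holds for $\tau$. So $F_\tau(\mu_3,\dots,\mu_r)>0$, and $F_\pi(\mu)>0$.
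\end{proof}

Now let $G=G(V)$ be of any type. Let $X\leq Y$, with $Y$ maximal in $\WF(\pi)$. Suppose first that $q\geq2n_G+5$. By Corollary~\ref{lift}, we add $c$ columns to obtain $\tilde X\leq\tilde Y$ and $\tilde\pi$ on an odd orthogonal space. Here $c=0,1,2$ according as $V$ is odd orthogonal, symplectic or even orthogonal.

Let $\mu$ be a word of $\tilde X$ without formal pairs. By Lemma~\ref{tri}, there is a word $\nu\geq\mu$ of $\tilde Y$. The same columns were added to $X$ and $Y$, so
\[
M_{j+1}(\nu)-M_j(\mu)\leq\dim V+c\leq2n_G+2 .
\]
The left side is odd, hence at most $q-4$. Proposition~\ref{down} gives $F_{\tilde\pi}(\mu)>0$. By Lemmas~\ref{block}(ii) and~\ref{pair}, $\Phi_{\tilde X}$ is a nonnegative combination of the $N_\kappa$ with positive letters, in which $N_\mu$ occurs. So $[\tilde\pi,\Phi_{\tilde X}]>0$, and $X\in\WF(\pi)$.

Finally, $p>3(h_G-1)$ implies $q\geq2n_G+5$, unless $n_G\leq1$ or $V$ is orthogonal of dimension $4$. The zero orbit always lies in $\WF(\pi)$. In these small groups, the only other strict relations are $(2,2)<(3,1)$ on the split space of dimension $4$. A word of $(3,1)$ there has the form $(ct^{-3},ct^{-1})$. Lemma~\ref{pair} with $a=c^{-1}$ has $\kappa_c=1$, so this word occurs in $\Phi_{(2,2)}$, and the same positivity applies.\qed

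\end{document}
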